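\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\lv}{\underline v}
\newcommand{\uv}{\overline v}

\title{Efficient Computation of Security Strategies\\ in Discontinuous Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many classical zero-sum games, the players choose real numbers and the payoff jumps when one number overtakes another.
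Such a game need not have a value, and its solutions on finer and finer grids can converge to the wrong answer.
To our knowledge, no efficient algorithm was known for computing what a player can guarantee, even on the unit square.
We give a deterministic fully polynomial-time approximation scheme for the lower and upper values, together with the corresponding strategies, in every game of fixed dimension whose strategy sets and discontinuities are described by linear inequalities.
The scheme returns an approximate Nash equilibrium whenever the game has a value, and it extends to piecewise polynomial payoffs and to private types.
We also show that polynomial dependence on $\log(1/\varepsilon)$ is impossible, and that one quadratic constraint makes the problem as hard as comparing sums of square roots.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Games decided by comparisons between real numbers are as old as game theory itself.
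In Borel's allocation game, a player must outbid the opponent on two of three battlefields~\cite{Bor21}.
In a duel, the outcome depends on who fires first~\cite{Kar59}, and in an ambush game, on whether a crossing point lies behind a barrier~\cite{Ruc83}.
In each case, a player picks a point in a space of small dimension, and the payoff jumps across finitely many hyperplanes.
We call such a game \emph{polyhedral} when its payoff is constant on each piece cut out by these hyperplanes, and we treat polynomial pieces as an extension.

The basic question about a zero-sum game is how much a player can guarantee with a mixed strategy.
For the maximizer this amount is the \emph{lower value}, and the minimizer's counterpart is the \emph{upper value}.
The two need not agree: in 1957, Sion and Wolfe gave a polyhedral game on the unit square with lower value $1/3$ and upper value $3/7$~\cite{SW57}.
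Since then, much has been learned about when discontinuous games have equilibria~\cite{DM86,Ren99}, but efficient algorithms for their lower and upper values have been confined to special families.
We settle the problem for all polyhedral games of fixed dimension with a fully polynomial-time approximation scheme (FPTAS).

The standard way to compute with an infinite game is to restrict both players to a grid.
For discontinuous payoffs this is unreliable.
Aspect and Ewerhart~\cite{AE26} show that the values of finite approximations of the Sion--Wolfe game can converge to a point inside the interval $[1/3,3/7]$, on its boundary, or outside it.
Grids are also too large.
We give a game on the unit square in which a grid supports an $\varepsilon$-optimal strategy only if its spacing is exponentially small in $1/\varepsilon$ (Proposition~\ref{prop:grid}).

A second approach generates strategies as they are needed.
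Double oracle methods converge when payoffs are continuous~\cite{AHKK21,KV21}, and \cite{KV21} points out that allocation games such as Colonel Blotto fall outside their scope.
Ganzfried~\cite{Gan21} applies fictitious play to a discontinuous Blotto game with three battlefields and private information, and evaluates it experimentally.
For the Blotto game whose payoff is a sum over battlefields, Bichler and Ghosh~\cite{BG26} give an FPTAS with any number of battlefields.
Their algorithm uses this additive form, so it does not cover Borel's majority objective, for which unequal budgets are only partly understood even with three battlefields~\cite{Wei12}.

\subsection{Our results}
\label{sec:intro:results}

Each player chooses a point of $\R^d$, where $d$ is fixed, and payoffs are normalized to $[0,1]$.
The input lists any number of linear comparisons and specifies how their outcomes determine feasibility and payoff.
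Let $L$ be its binary length.
All algorithms are deterministic, and running times count bit operations.

\paragraph{An FPTAS for all polyhedral games.}
In time polynomial in $L$ and $1/\varepsilon$, we compute a mixed strategy that guarantees the lower value up to $\varepsilon$ against every real action of the opponent (Theorem~\ref{thm:main}).
The strategy is an explicit list of rational points and probabilities, and its guarantee is computed exactly.
We assume no continuity, convexity, compactness, or particular rule for ties.
Running the algorithm for both players gives a $2\varepsilon$-Nash equilibrium if the game has a value.
If it has none, the two strategies minimize total regret up to $2\varepsilon$.

The theorem covers Blotto games with a fixed number of battlefields, arbitrary budgets and head starts, and any objective depending on which battlefields are won or tied.
It covers ambush games with a fixed number of barriers.
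It also covers two-candidate elections with city-block preferences over a fixed number of issues, with any number of voters and any efficiently computable rule for turning votes into payoffs.

\paragraph{Private types, networks, and polynomial pieces.}
The scheme extends to Bayesian games with any finite number of types (Theorem~\ref{thm:types}), which include the game studied in~\cite{Gan21}.
It approximates the least achievable regret in networks of constant-sum polyhedral games, and the least regret of a coarse correlated strategy in general-sum games with a fixed number of players (Corollaries~\ref{cor:network} and~\ref{cor:cce}).
On bounded strategy sets, the payoff may be a polynomial of fixed degree on each piece (Theorem~\ref{thm:poly}).
This covers silent duels with a fixed number of bullets and piecewise polynomial accuracies, which need not be monotone.

\paragraph{Limits.}
Three results explain the form of the main theorem (Section~\ref{sec:limits}).
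With $\varepsilon$ given in binary, the problem is EXP-hard in dimension four, so no algorithm is polynomial in $L$ and $\log(1/\varepsilon)$.
The exponent of the running time must grow with $d$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
Finally, if one strategy set may have a single convex quadratic constraint, then an FPTAS would solve the square-root sum problem in polynomial time.

\subsection{Further related work}
\label{sec:intro:related}

The closest earlier work is the Blotto algorithm of~\cite{BG26}, and we use three of its techniques.
It rounds bids to quantiles, replaces the quantiles by short rationals through a vertex argument that preserves the opponent's options, and runs multiplicative weights over the resulting implicit set with the help of quantile summaries.
Lemmas~\ref{lem:summary} and~\ref{lem:rational} extend the first two steps from single bids and one budget constraint to arbitrary linear comparisons.
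Their learning algorithm works with one marginal per battlefield, whereas our payoffs depend on the joint distribution of the coordinates.
The results are incomparable, since their dimension is unbounded and our payoffs are unrestricted.

Semidefinite programming solves games with polynomial payoffs~\cite{Par06,LL12}.
Games of finite Littlestone dimension have a value and can be solved with best-response oracles~\cite{HLM21,AAD23}, but a single comparison of two real numbers already has infinite Littlestone dimension.
Semicontinuity of the payoff on compact strategy sets also implies that a value exists~\cite{Gli50}.
Our algorithm therefore returns approximate equilibria of the majority Blotto game, for example, when all ties go to the same player.

Solving games by multiplicative weights against best responses is standard~\cite{FS99}.
Gupta, Goemans, and Jaillet~\cite{GGJ16} simulate the updates with counting oracles.
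Efrat and Har-Peled~\cite{EH06} store weights on a very fine grid through the cells of an arrangement, in order to guard a polygon from grid points.
K\"oppe, Ryan, and Queyranne~\cite{KRQ11} use Barvinok's counting method~\cite{Bar94} to find pure equilibria of integer programming games.
These works begin with a finite strategy set.
In our setting, a finite set that loses little against all real responses must first be found.

\section{Model and preliminaries}
\label{sec:prelim}

Players $A$ and $B$ choose actions $x\in X$ and $y\in Y$, where $X,Y\subseteq\R^d$ are nonempty.
Player $A$ receives $u(x,y)\in[0,1]$, and $B$ receives $1-u(x,y)$.
The game comes with $m\ge1$ \emph{comparisons}
\[
    \ell_j(x,y)=a_j\cdot x+b_j\cdot y+c_j,\qquad j\in[m]=\{1,\ldots,m\},
\]
whose coefficients are integers of absolute value at most $H$, where $H\ge1$.
Write $\sigma(x,y)\in\{-,0,+\}^m$ for the vector of their signs.
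The game is \emph{polyhedral} if
\begin{enumerate}
    \item membership of $x$ in $X$ depends only on the signs of the comparisons with $b_j=0$;
    \item membership of $y$ in $Y$ depends only on the signs of the comparisons with $a_j=0$;
    \item the payoff $u(x,y)$ depends only on $\sigma(x,y)$.
\end{enumerate}
Zero is a sign of its own, so ties may be resolved in any way.
Actions with fewer than $d$ coordinates are padded with zeros.
As an example, consider a voter with ideal point $p$ and city-block preferences.
Since $\|x-p\|_1=\max_{s\in\{\pm1\}^d}s\cdot(x-p)$, the vote is determined by the $4^d$ comparisons $s\cdot(x-p)-s'\cdot(y-p)$.

\paragraph{Lower and upper values.}
Mixed strategies are Borel probability measures, denoted by $P$ for $A$ and $Q$ for $B$, and $u$ extends to them by taking expectations.
The \emph{guarantee} of $P$ and the two values are
\[
    g(P)=\inf_{y\in Y}u(P,y),\qquad
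    \lv=\sup_P g(P),\qquad
    \uv=\inf_Q\sup_{x\in X}u(x,Q).
\]
We always have $\lv\le\uv$, and the game \emph{has a value} if equality holds.
A player's \emph{regret} is the supremum of its gain from deviating, and an $\varepsilon$-Nash equilibrium is a pair in which both regrets are at most $\varepsilon$.
The two regrets at $(P,Q)$ add up to
\begin{equation}
    \sup_{x\in X}u(x,Q)-g(P)\ \ge\ \uv-\lv.
    \label{eq:gap}
\end{equation}
Exchanging the players gives a polyhedral game with lower value $1-\uv$, so it is enough to compute strategies for $A$.

\subsection{Linear systems and lattice points}
\label{sec:prelim:tools}

We use two standard lemmas, proved in Appendix~\ref{app:omitted} for completeness.
An equation counts as two weak inequalities.

\begin{lemma}
\label{lem:small}
Consider finitely many weak or strict linear inequalities in $N$ variables, whose coefficients and constants are integers of absolute value at most $G\ge1$.
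If they have a real solution, then they have a solution $w/q$ with $w\in\Z^N$, $q\in\Z$, $q\ge1$, and $\max\{q,\|w\|_\infty\}\le((N+1)G)^{N+1}$.
\end{lemma}

The \emph{faces} of a list of affine functions are the nonempty sets on which these functions have a given sign vector.

\begin{lemma}
\label{lem:faces}
A list of $N$ affine functions on $\R^e$ has at most $(2N+1)^e$ faces.
For fixed $e$ and rational functions, the faces can be listed in polynomial time, each with a rational point in it.
\end{lemma}

The remaining tool is Barvinok's algorithm.

\begin{theorem}[\cite{Bar94}]
\label{thm:barvinok}
For fixed $e$, the number of integer points in a polytope in $\R^e$, given by rational linear inequalities, can be computed in polynomial time.
\end{theorem}

\subsection{Input, output, and running time}
\label{sec:prelim:computation}

The input gives the comparisons in binary and a rational $0<\varepsilon<1$.
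It also gives Boolean circuits that compute membership in $X$, membership in $Y$, and the rational payoff from the relevant signs.
By Lemma~\ref{lem:faces}, a table with one entry per face is an equivalent description when $d$ is fixed.
We write $L$ for the total input length.
Throughout, ``polynomial'' allows the degree and the constants to depend on $d$.

\section{Technical overview}
\label{sec:overview}

The algorithm rests on one feature of polyhedral games.
When $B$ changes its action, the hyperplanes across which $A$'s payoff jumps move, but they do not turn.
Comparison $j$ always asks whether $a_j\cdot x$ lies below, at, or above some threshold.

\subsection{From arbitrary strategies to rational candidates}
\label{sec:overview:candidates}

Given a mixed strategy, cut $\R^d$ at the quantiles of each of the $m$ projections $a_j\cdot x$, and collapse each face to one point.
An action of $B$ sets one threshold per projection.
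That threshold can separate points of a face only within one slab between consecutive quantiles, and this slab has small probability.
Hence the collapsed strategy, which we call a \emph{summary}, has nearly the same payoff against every action of $B$.

The points of a summary may be irrational, and rounding them can open a gap in which $B$ beats many of them at once.
We therefore move all the points together while preserving the set of outcome patterns that $B$ can produce.
Whether a pattern can be produced is a linear feasibility question in $y$.
Eliminating $y$ turns it into linear conditions on the support points, with coefficients of polynomial length.
There are exponentially many such conditions, but the length of a vertex solution does not depend on their number.
Thus some nearly optimal strategy is supported on \emph{candidates}, which are rational points of polynomial length.

\subsection{Learning over the candidates}
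\label{sec:overview:learning}

There are exponentially many candidates, so multiplicative weights over them needs polynomially many rounds.
The weight of a candidate depends only on its face among the hyperplanes set by $B$'s earlier responses.
Writing a candidate as $w/q$ turns each face into a polytope in the integer variables $(w,q)$, whose points Barvinok's algorithm counts.
Counting lets us compute a summary of the current distribution, and $B$ can respond to a summary exactly by enumerating faces.
The output is the average of the summaries.

Only $A$ is restricted to candidates; $B$ always responds with its best real action.
This asymmetry is why the method finds the lower value even when the game has no value.

\section{An approximation scheme for polyhedral games}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Fix $d\ge1$.
Given a polyhedral game in dimension $d$ and a rational $0<\varepsilon<1$, a deterministic algorithm computes a strategy $\overline P$ with finite support, rational actions, and rational probabilities, together with its exact guarantee, such that
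\[
    g(\overline P)\ge\lv-\varepsilon.
\]
The running time is polynomial in $L$ and $1/\varepsilon$.
Applying the algorithm to both players gives a pair whose regrets sum to at most $\uv-\lv+2\varepsilon$.
\end{theorem}

\paragraph{Grids must be exponentially fine.}
The next example shows that we cannot afford to list a grid, even if the dimension is one and the game has a value.

\begin{proposition}
\label{prop:grid}
Let $X=Y=[0,1]$, and let $u(x,y)=0$ if $x\le y\le2x$ and $u(x,y)=1$ otherwise.
Then $\lv=1$.
For every integer $r\ge1$, a strategy that gives probability zero to $(0,2^{-r})$ guarantees at most $1-1/(r+1)$.
\end{proposition}
\begin{proof}
The intervals $[3^{-i},2\cdot3^{-i}]$ are disjoint, so the uniform distribution on $N$ of the points $3^{-i}$ guarantees $1-1/N$.
Hence $\lv=1$.
Every $x\in\{0\}\cup[2^{-r},1]$ receives payoff zero against one of the $r+1$ actions $0,1,2^{-1},\ldots,2^{-(r-1)}$.
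One of these actions therefore gives payoff zero with probability at least $1/(r+1)$.
\end{proof}

\paragraph{Parameters.}
The algorithm uses
\begin{equation}
\begin{gathered}
    \delta=\frac1{\lceil4/\varepsilon\rceil},\qquad
    K=\frac m\delta,\qquad
    k=(2mK+1)^d,\qquad
    G=(2H)^{2^d},\\
    D=\bigl((kd+1)G\bigr)^{kd+1},\qquad
    T=\frac{(d+1)\lceil\log_2(2D+1)\rceil}{\delta^2}.
\end{gathered}
\label{eq:parameters}
\end{equation}
Here $K$ is the number of quantile levels, $k$ bounds the support of a summary, $D$ bounds the numerators and denominators of candidates, and $T$ is the number of rounds.
The quantities $K$, $k$, $\log D$, and $T$ are polynomial in $L$ and $1/\varepsilon$.

\subsection{Summarizing a mixed strategy}
\label{sec:main:summary}

Let $\mu$ be a distribution on $X$.
For $j\in[m]$ and $1\le l<K$, define the quantile
\[
    t_{jl}=\min\{t\in\R:\mu(a_j\cdot x\le t)\ge l/K\}.
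\]
The \emph{classes} of $\mu$ are the faces of the functions $a_j\cdot x-t_{jl}$.
By Lemma~\ref{lem:faces}, there are at most $k$ classes.
A \emph{summary} of $\mu$ is obtained by choosing a point of $X$ in each class of positive probability and giving it the probability of that class.

\begin{lemma}
\label{lem:summary}
Every summary $\widehat\mu$ of $\mu$ satisfies $|u(\widehat\mu,y)-u(\mu,y)|\le\delta$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Fix $y$ and $j$, and put $t_{j0}=-\infty$ and $t_{jK}=+\infty$.
For $1\le l\le K$, the definition of the quantiles gives
\[
    \mu(a_j\cdot x<t_{jl})\le l/K
    \qquad\text{and}\qquad
    \mu(a_j\cdot x\le t_{j,l-1})\ge(l-1)/K.
\]
Thus $a_j\cdot x$ falls in the open interval $(t_{j,l-1},t_{jl})$ with probability at most $1/K$.

On a class, $a_j\cdot x$ either equals one of the quantiles or stays in one of these open intervals.
The sign of $\ell_j(x,y)$ is therefore constant on the class, unless its interval contains the threshold $-b_j\cdot y-c_j$.
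At most one interval contains this threshold, so the exceptional classes have total probability at most $1/K$.

Summing over $j$, the vector $\sigma(\cdot,y)$ is constant on every class outside a collection of total probability at most $m/K=\delta$.
Only the classes in this collection contribute differently to the two payoffs, and payoffs lie in $[0,1]$.
\end{proof}

\subsection{Moving the support to rational points}
\label{sec:main:rational}

The next lemma replaces finitely many actions of $A$ by rational ones without giving $B$ any new outcome pattern.

\begin{lemma}
\label{lem:rational}
Let $x_1,\ldots,x_N\in\R^d$.
There are points $x_i'=w_i/q$, with $w_i\in\Z^d$ and an integer $q\ge1$, such that
\begin{enumerate}
    \item $q$ and all $\|w_i\|_\infty$ are at most $((Nd+1)G)^{Nd+1}$;
    \item for every $y\in\R^d$, there is $y'\in\R^d$ with $\sigma(x_i',y)=\sigma(x_i,y')$ for all $i\in[N]$.
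\end{enumerate}
\end{lemma}
\begin{proof}
For a matrix $s\in\{-,0,+\}^{N\times m}$, let
\[
    R_s=\bigl\{(\xi_1,\ldots,\xi_N)\in\R^{Nd}:\text{some }y\in\R^d\text{ has }\sign\ell_j(\xi_i,y)=s_{ij}\text{ for all }i,j\bigr\}.
\]
The conditions on $(\xi,y)$ are weak and strict linear inequalities with integer coefficients and constants bounded by $H$.
We remove the $d$ coordinates of $y$ by Fourier--Motzkin elimination~\cite[Section~12.2]{Sch86}.
To remove one variable, keep the inequalities that do not contain it.
For each pair in which it has coefficients $\alpha>0$ and $-\beta<0$, add $\beta$ times the first inequality to $\alpha$ times the second, and make the result strict if either one is strict.
The new system describes the projection exactly.
One step changes a bound $M$ on the coefficients to $2M^2$, which squares $2M$.
After $d$ steps, $R_s$ is described by inequalities with integer coefficients and constants bounded by $(2H)^{2^d}=G$.

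Let $\mathcal F$ be the finite set of all affine functions on $\R^{Nd}$ with integer coefficients and constants in $[-G,G]$.
By the preceding paragraph, two points that give the same sign to every function in $\mathcal F$ belong to the same sets $R_s$.
Requiring each function in $\mathcal F$ to have the sign that it has at $(x_1,\ldots,x_N)$ gives a solvable system of inequalities.
Lemma~\ref{lem:small} supplies a solution $(x_1',\ldots,x_N')$ satisfying the first assertion.

For the second, fix $y$ and put $s_{ij}=\sign\ell_j(x_i',y)$.
Then $(x_1',\ldots,x_N')\in R_s$, so $(x_1,\ldots,x_N)\in R_s$.
A witness for the latter membership is the required $y'$.
\end{proof}

The comparisons with $b_j=0$ do not involve $B$'s action, and those with $a_j=0$ do not involve $A$'s.
Hence the second assertion also gives
\begin{equation}
    x_i\in X\ \Longrightarrow\ x_i'\in X,
    \qquad
    y\in Y\ \Longrightarrow\ y'\in Y.
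    \label{eq:feasible}
\end{equation}
Define
\[
    Z=\{(w,q)\in\Z^d\times\Z:\ 1\le q\le D,\ \|w\|_\infty\le D,\ w/q\in X\}.
\]
For $z=(w,q)\in Z$, we call $x(z)=w/q$ a \emph{candidate}.
Several pairs may give the same candidate, which causes no difficulty.
Note that $|Z|\le(2D+1)^{d+1}$.

\begin{lemma}
\label{lem:candidates}
For every mixed strategy $P$, there is a distribution $P^*$ on candidates with $g(P^*)\ge g(P)-\delta$.
In particular, $Z$ is nonempty.
\end{lemma}
\begin{proof}
Let $\widehat P$ be a summary of $P$.
Write its support as $x_1,\ldots,x_k$, with probabilities $p_1,\ldots,p_k$, repeating a point with probability zero if necessary.
Apply Lemma~\ref{lem:rational} with $N=k$, and let $P^*$ give probability $p_i$ to $x_i'$.
These points are candidates by \eqref{eq:feasible} and the choice of $D$.
For every $y\in Y$, the corresponding $y'$ lies in $Y$, and Lemma~\ref{lem:summary} gives
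\[
    u(P^*,y)=u(\widehat P,y')\ge u(P,y')-\delta\ge g(P)-\delta.
    \qedhere
\]
\end{proof}

This already gives a finite approximation with the correct limit, in contrast to those examined in~\cite{AE26}.
Take the candidates as rows.
As columns, take one point from each face of the functions $\ell_j(x(z),\cdot)$, $j\in[m]$, $z\in Z$, that lies in $Y$.
The columns represent every action of $B$ against the rows, so the value of this matrix game lies in $[\lv-\delta,\lv]$.
It remains to solve it without writing it down.

\subsection{Computing summaries and responses}
\label{sec:main:oracles}

\begin{lemma}
\label{lem:count}
Suppose we are given a list $\mathcal A$ of rational affine functions on $\R^d$ that includes the comparisons with $b_j=0$, and a positive rational weight for each of its faces contained in $X$.
Choose $z\in Z$ with probability proportional to the weight of the face containing $x(z)$, and let $\mu$ be the distribution of $x(z)$.
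A summary of $\mu$ supported on candidates can be computed in time polynomial in $L$, $K$, $\log D$, and the length of the given data.
\end{lemma}
\begin{proof}
Call a set given by finitely many weak or strict rational linear inequalities a \emph{region}.
We first show how to compute the probability of a region $R$.
Add its defining functions to $\mathcal A$ and list the faces by Lemma~\ref{lem:faces}.
Membership in $X$, membership in $R$, and the weight are constant on each face, and can be read off at its sample point.

Fix a face contained in $X\cap R$.
Substitute $x=w/q$ in its defining conditions, multiply by $q>0$, and clear denominators.
Each condition becomes $f(w,q)>0$ or $f(w,q)=0$ for a linear function $f$ with integer coefficients.
On integer points, $f>0$ is equivalent to $f\ge1$.
Together with $1\le q\le D$ and $\|w\|_\infty\le D$, these conditions define a polytope in $\R^{d+1}$, whose integer points are the pairs $z\in Z$ with $x(z)$ in the face.
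Theorem~\ref{thm:barvinok} counts them.
Multiplying the counts by the weights and summing gives the total weight in $R$, and dividing by the same sum for $R=\R^d$ gives $\mu(R)$.

If $\mu(R)>0$, we can also find a candidate in $R$.
Choose a face with a positive count, and bisect the ranges of $q,w_1,\ldots,w_d$ in turn, always keeping a half with a positive count.
This takes $O(d\log D)$ further counts.

Next we compute the quantile $t_{jl}$.
The values of $a_j\cdot x$ on candidates have absolute value at most $dHD$ and denominator at most $D$, so distinct values differ by at least $1/D^2$.
Binary search finds the least integer $c$ with $\mu(a_j\cdot x\le c/D^2)\ge l/K$.
Then $t_{jl}$ lies in the interval $((c-1)/D^2,c/D^2]$.
Since $\mu$ has finite support, some candidate attains the value $t_{jl}$, and no other value attained by a candidate lies in this interval.
Finding a candidate whose projection is in the interval therefore gives $t_{jl}$ exactly.

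Finally, list the classes by Lemma~\ref{lem:faces}.
Each is a region, so we can compute its probability and, when that is positive, a candidate in it.
\end{proof}

\begin{lemma}
\label{lem:response}
Let $P$ be a rational distribution on an explicit list of rational actions.
We can compute $g(P)$ and a rational $y\in Y$ with $u(P,y)=g(P)$ in polynomial time.
The length of $y$ is polynomial in $L$ and the total length of the listed actions, independently of their probabilities.
\end{lemma}
\begin{proof}
List the faces of the functions $\ell_j(x,\cdot)$, for $j\in[m]$ and $x$ in the given list.
Both membership in $Y$ and the payoff $u(P,\cdot)$ are constant on each face.
Among the sample points that lie in $Y$, return one with the least payoff.
The sample points do not depend on the probabilities.
\end{proof}

\subsection{The complete algorithm and its running time}
\label{sec:main:algorithm}

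For $t=1,\ldots,T$, the algorithm performs the following round.
\begin{enumerate}
    \item Give each $z\in Z$ the weight
    \[
        W_t(z)=\prod_{\tau<t}\bigl(1+\delta\,u(x(z),y_\tau)\bigr).
    \]
    Let $\mu_t$ be the distribution of $x(z)$ when $z$ is chosen with probability proportional to $W_t(z)$.
    \item Compute a summary $P_t$ of $\mu_t$ supported on candidates.
    \item Compute $y_t\in Y$ with $u(P_t,y_t)=g(P_t)$.
\end{enumerate}
The output is $\overline P=\frac1T\sum_{t=1}^TP_t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the usual multiplicative-weights estimate~\cite{FS99}.
The total weight is initially $|Z|$, and round $t$ multiplies it by $1+\delta\,u(\mu_t,y_t)$.
Using $\alpha-\alpha^2\le\ln(1+\alpha)\le\alpha$ for $\alpha\ge0$, every $z\in Z$ satisfies
\[
    \delta\sum_t u(x(z),y_t)-\delta^2T
    \le\ln W_{T+1}(z)
    \le\ln|Z|+\delta\sum_t u(\mu_t,y_t).
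\]
Since $\ln|Z|\le\delta^2T$ by \eqref{eq:parameters}, it follows that
\begin{equation}
    \frac1T\sum_t u(\mu_t,y_t)\ge\max_{z\in Z}\frac1T\sum_t u(x(z),y_t)-2\delta.
    \label{eq:regret}
\end{equation}

Fix any mixed strategy $P$, and let $P^*$ be given by Lemma~\ref{lem:candidates}.
For every $y\in Y$,
\begin{align*}
    u(\overline P,y)
    &\ge\frac1T\sum_t u(P_t,y_t)&&\text{by the choice of $y_t$}\\
    &\ge\frac1T\sum_t u(\mu_t,y_t)-\delta&&\text{by Lemma~\ref{lem:summary}}\\
    &\ge\frac1T\sum_t u(P^*,y_t)-3\delta&&\text{by \eqref{eq:regret}}\\
    &\ge g(P)-4\delta&&\text{by Lemma~\ref{lem:candidates}.}
\end{align*}
Taking the infimum over $y$ and the supremum over $P$ gives $g(\overline P)\ge\lv-4\delta\ge\lv-\varepsilon$.

We now bound the running time.
Each $P_t$ is supported on at most $k$ candidates, each of length $O(d\log D)$.
By Lemma~\ref{lem:response}, the responses $y_t$ have length bounded by one polynomial in $L$ and $1/\varepsilon$, for all $t$.
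In particular, lengths do not compound from round to round.

In round $t$, let $\mathcal A$ consist of the comparisons with $b_j=0$ and the functions $\ell_j(\cdot,y_\tau)$ for $j\in[m]$ and $\tau<t$.
It has at most $mT$ members, and hence polynomially many faces.
The weight $W_t$ is constant on each face contained in $X$, where it is a product of fewer than $T$ rationals of polynomial length.
Lemma~\ref{lem:count} therefore implements the second step in polynomial time, and Lemma~\ref{lem:response} implements the third.
The output has at most $kT$ support points, and one more application of Lemma~\ref{lem:response} computes its guarantee.

Exchanging the players gives $\overline Q$ with $\sup_xu(x,\overline Q)\le\uv+\varepsilon$.
The bound on the regrets follows from the expression for their sum in \eqref{eq:gap}.
\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Private types}
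\label{sec:ext:types}

In a \emph{Bayesian polyhedral game}, the players have types $s\in S$ and $r\in R$, drawn from an explicitly given rational prior $\pi$ on the finite set $S\times R$.
Type $s$ chooses an action in $X_s$, and type $r$ chooses an action in $Y_r$.
Each triple $(X_s,Y_r,u_{sr})$ is a polyhedral game in dimension $d$.
A strategy of $A$ is a family $P=(P_s)_{s\in S}$.
Against $\mathbf y=(y_r)_{r\in R}$, it receives
\[
    u(P,\mathbf y)=\sum_{s,r}\pi(s,r)\,u_{sr}(P_s,y_r).
\]
As before, $g(P)=\inf_{\mathbf y}u(P,\mathbf y)$ and $\lv=\sup_Pg(P)$.
A pure strategy now has $d|S|$ coordinates, so Theorem~\ref{thm:main} does not apply directly.

\begin{theorem}
\label{thm:types}
For fixed $d$, a strategy $\overline P$ with $g(\overline P)\ge\lv-\varepsilon$ in a Bayesian polyhedral game can be computed in time polynomial in $L$ and $1/\varepsilon$.
The numbers of types are part of the input.
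\end{theorem}
\begin{proof}
Types of probability zero can be ignored.
Pool the comparisons of all the games $u_{sr}$ into one list of length $m$.
Use the parameters \eqref{eq:parameters}, with $k|S|$ in place of $k$ in the definition of $D$, and define $Z_s$ from $X_s$ as $Z$ was defined from $X$.

Fix a strategy $P$ and replace each $P_s$ by a summary.
By Lemma~\ref{lem:summary}, this changes $u(P,\mathbf y)$ by at most $\delta$ for every $\mathbf y$.
Apply Lemma~\ref{lem:rational} once, to the at most $k|S|$ support points of all types together.
By \eqref{eq:feasible}, each moved point remains feasible for its type.
Each $y_r\in Y_r$ has a counterpart $y_r'\in Y_r$ that gives the same outcomes against the old points as $y_r$ gives against the new ones.
We obtain a strategy $P^*$ on candidates with $g(P^*)\ge g(P)-\delta$.

Each type $s$ now keeps its own weights on $Z_s$, which define $\mu_{t,s}$ and its summary $P_{t,s}$.
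In round $t$, each type $r$ chooses $y_{t,r}\in Y_r$ to minimize $\sum_s\pi(s,r)u_{sr}(P_{t,s},y)$.
The proof of Lemma~\ref{lem:response} finds this response, using the support points of all types to form the faces.
Type $s$ then multiplies the weight of $z$ by $1+\delta\gamma_{t,s}(x(z))$, where
\[
    \gamma_{t,s}(x)=\sum_r\pi(r\mid s)\,u_{sr}(x,y_{t,r})\in[0,1].
\]
These weights are constant on the faces of the functions $\ell_j(\cdot,y_{\tau,r})$ from earlier rounds, so Lemma~\ref{lem:count} applies.

The proof of \eqref{eq:regret} holds for each type, with $\gamma_{t,s}$ in place of $u(\cdot,y_t)$.
Averaging over $s$ with respect to the prior gives
\[
    \frac1T\sum_tu(\mu_t,\mathbf y_t)\ge\frac1T\sum_tu(P^*,\mathbf y_t)-2\delta.
\]
The chain of inequalities in the proof of Theorem~\ref{thm:main} now applies to $\overline P_s=\frac1T\sum_tP_{t,s}$.
\end{proof}

\subsection{More than two players}
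\label{sec:ext:players}

In a \emph{polyhedral network game}, the players are the vertices of a graph with a nonempty edge set $E$.
Player $i$ chooses one action in $X_i\subseteq\R^d$ and uses it against all its neighbors.
Each edge $\{i,j\}$ carries a polyhedral game with $u_{ij}(x_i,x_j)+u_{ji}(x_j,x_i)=1$, and a player's payoff is the sum over its edges.
Blotto games on networks of bounded degree, with one budget per vertex and one battlefield per edge, are an example.
The following reduction parallels the minimax theorem for finite networks~\cite{CCDP16}.

\begin{corollary}
\label{cor:network}
For fixed $d$, we can compute a profile of a polyhedral network game whose total regret is within $\varepsilon$ of the infimum over all mixed profiles, in time polynomial in $L$ and $1/\varepsilon$.
\end{corollary}
\begin{proof}
Form a Bayesian game in which both type sets are the vertex set and the prior is uniform on the $2|E|$ ordered adjacent pairs.
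When $A$ has type $j$ and $B$ has type $i$, the payoff is $u_{ji}$.
A profile $P=(P_i)$ of the network game is a strategy of $A$.
The network payoffs always sum to $|E|$, so the total regret of $P$ is
\[
    \sum_i\sup_{y\in X_i}\sum_{j\sim i}\bigl(1-u_{ji}(P_j,y)\bigr)-|E|
    =|E|\bigl(1-2g(P)\bigr).
\]
Apply Theorem~\ref{thm:types} with accuracy $\varepsilon/(2|E|)$.
\end{proof}

Next consider $n$ players with arbitrary payoffs $u_i\in[0,1]$, where the action sets and payoffs are determined by signs of rational affine functions as before.
For a distribution $P$ on action profiles, let
\[
    \rho(P)=\max_i\sup_{y\in X_i}\E_{x\sim P}\bigl[u_i(y,x_{-i})-u_i(x)\bigr].
\]
Then $P$ is an $\varepsilon$-coarse correlated equilibrium exactly when $\rho(P)\le\varepsilon$.

\begin{corollary}
\label{cor:cce}
For fixed $n$ and $d$, we can compute a distribution $P$ with $\rho(P)\le\inf_{P'}\rho(P')+\varepsilon$ in time polynomial in $L$ and $1/\varepsilon$.
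\end{corollary}
\begin{proof}
Let $A$ choose a profile $x$, and let $B$ choose a pair $(i,y)$ with $y\in X_i$.
Give $A$ the payoff $(1+u_i(x)-u_i(y,x_{-i}))/2$.
This is a polyhedral game of fixed dimension with $g(P)=(1-\rho(P))/2$.
Apply Theorem~\ref{thm:main} with accuracy $\varepsilon/2$.
\end{proof}

\subsection{Piecewise polynomial payoffs}
\label{sec:ext:poly}

Suppose now that $X$ and $Y$ are bounded and that the payoff need not be constant on faces.
For each face $F\subseteq X\times Y$ of the comparisons, the input gives a rational polynomial $p_F$ of degree at most $\Delta$, and $u=p_F$ on $F$.
Payoffs still lie in $[0,1]$.
A face can be exponentially thin, so $p_F$ can have an exponentially large gradient on it.
We avoid this by subdividing each face in coordinates adapted to its shape.

\begin{theorem}
\label{thm:poly}
For fixed $d$ and $\Delta$, a strategy $\overline P$ with $g(\overline P)\ge\lv-\varepsilon$ in such a game can be computed in time polynomial in $L$ and $1/\varepsilon$.
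\end{theorem}
\begin{proof}
Fix a face $F\subseteq X\times Y$.
Its closure is a polytope of dimension $e\le2d$, whose vertices can be listed in polynomial time.
By trying all tuples, choose vertices $v_0,\ldots,v_e$ spanning a simplex of the largest $e$-dimensional volume.
Write the points of the affine hull of $F$ as $v_0+\sum_{i=1}^e\lambda_i(v_i-v_0)$, and extend each $\lambda_i$ to a rational affine function on $\R^{2d}$.
Replacing $v_i$ by another vertex $v$ multiplies the volume by $|\lambda_i(v)|$.
Hence $|\lambda_i|\le1$ at all vertices, and so throughout $F$.

As a function of $\lambda$, the polynomial $p_F$ has degree at most $\Delta$ and is bounded by one on the standard simplex.
On the finite-dimensional space of such polynomials, the maximum absolute value on that simplex is a norm.
The Lipschitz constant on $[-1,1]^e$, with respect to $\|\cdot\|_\infty$, is a seminorm on the same space.
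It is therefore at most a constant $C\ge1$ that depends only on $d$ and $\Delta$.

Put $M=\lceil4C/\varepsilon\rceil$.
For every $F$ and $i$, add the comparisons $\lambda_i-l/M$ for the integers $-M\le l\le M$, after clearing denominators.
This adds polynomially many comparisons of polynomial length.
On each new face in $X\times Y$, the payoff varies by at most $C/M\le\varepsilon/4$.
Replace it there by its value at the sample point of Lemma~\ref{lem:faces}.
The result is a polyhedral game in which every guarantee differs from the original one by at most $\varepsilon/4$.
Apply Theorem~\ref{thm:main} to it with accuracy $\varepsilon/2$.
\end{proof}

\section{Limits of efficient approximation}
\label{sec:limits}

\subsection{Accuracy and dimension}
\label{sec:limits:accuracy}

The first bound uses the known simulation of Turing machines by piecewise affine maps~\cite{KCG94}.

\begin{proposition}
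\label{prop:exp}
Approximating the lower value of a polyhedral game in dimension four is EXP-hard when $\varepsilon$ is given in binary.
Hence no algorithm does so in time polynomial in $L$ and $\log(1/\varepsilon)$.
\end{proposition}
\begin{proof}
Take a one-tape machine for an EXP-complete language, and let it run forever instead of rejecting.
On an accepted input, it halts in fewer than $N$ steps, where $N$ is a known integer of polynomial length.
Number its states by integers and its symbols by $0,\ldots,b-1$, with blank $0$.
Encode each half of the tape, read outward from the head, as the number $\alpha=\sum_{i\ge1}s_ib^{-i}$; the scanned cell begins the right half.
The first symbol is $s$ exactly when $s/b\le\alpha<(s+1)/b$.
Removing it maps $\alpha$ to $b\alpha-s$, and prepending a symbol $s$ maps $\alpha$ to $(\alpha+s)/b$.

A configuration is a point of $\R^4$ holding the state, the two halves, and a step counter.
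One step of the machine is a map $f$ that is affine on each of finitely many polyhedral pieces.
Let $U$ be the union of the pieces with a nonhalting state, and let $z_0,z_1,\ldots$ be the configurations of the run.
They are distinct because of the counter.
Set $X=Y=\R^4$ and $u=(h+2)/3$, where
\[
    h(x,y)=\ind\{x=y\}-\ind\{x\in U,\ f(x)=y\}-\frac1N\ind\{y=z_0\}.
\]
This is a polyhedral game of polynomial length.

If the machine halts, let $P$ be uniform on the at most $N$ configurations of its run.
Then $h(P,z_0)\ge0$, and $h(P,y)=0$ for every other $y$.
Hence $\lv\ge2/3$.

Otherwise, let $Q$ give $z_i$ the weight $2N-i$ for $0\le i<2N$, normalized by the total $N(2N+1)$.
Before normalization, the first two terms of $h(x,\cdot)$ contribute exactly one if $x$ is one of these configurations, and at most zero otherwise.
The last term contributes $-2$.
Thus $h(x,Q)\le-1/(N(2N+1))$ for every $x$, and $\lv\le2/3-1/(3N(2N+1))$.
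The gap has polynomial length, and the last assertion follows from $\mathrm P\ne\mathrm{EXP}$.
\end{proof}

\begin{proposition}
\label{prop:dimension}
Unless $\mathrm{FPT}=\mathrm W[1]$, no algorithm approximates the lower value within $1/3$ in time $\varphi(d)L^{O(1)}$, for any computable function $\varphi$.
\end{proposition}
\begin{proof}
Given a graph on $[n]$, let $X=[n]^d$ and $Y=\{0\}$.
Let the payoff be one if the coordinates of $x$ form a clique of size $d$, and zero otherwise.
A small circuit computes it from the signs of the comparisons $x_i-l$, for $i\in[d]$ and $l\in[n]$.
The lower value is one if the graph has such a clique and zero otherwise, and deciding this is $\mathrm W[1]$-hard~\cite{DF95}.
\end{proof}

\subsection{Curved boundaries}
\label{sec:limits:curved}

The \emph{square-root sum problem} asks whether $\sum_{i=1}^n\sqrt{r_i}\ge\kappa$, for positive integers $r_1,\ldots,r_n,\kappa$ given in binary.
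Whether it can be solved in polynomial time is a long-standing question; see~\cite{ABKM09}.

\begin{proposition}
\label{prop:sqrt}
The square-root sum problem reduces to approximating the lower value, to inverse-polynomial accuracy, of a game in dimension four that is polyhedral except for one constraint $t^2\le r$ on $A$'s action.
\end{proposition}
\begin{proof}
Player $A$ chooses $(i,s,t,r)$ with $i\in[n]$, $r=r_i$, and $t^2\le r$.
Player $B$ chooses $(j,y)$, either equal to $(0,0)$ or with $j\in[n]$ and $y\in\R$.
The payoff is one in the three cases
\[
    i=j+1\text{ and }s\le y;\qquad
    i=j<n\text{ and }s+t>y;\qquad
    i=j=n\text{ and }s+t\ge\kappa,
\]
and zero otherwise.
Put $y_j=\sum_{i\le j}\sqrt{r_i}$, with $y_0=0$.

If $y_n\ge\kappa$, let $A$ choose $i$ uniformly and play $(i,y_{i-1},\sqrt{r_i},r_i)$.
Against $(0,0)$, the index $i=1$ wins, and against $(n,y)$, the index $i=n$ wins.
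Against $(j,y)$ with $0<j<n$, the index $j$ wins if $y_j>y$, and the index $j+1$ wins otherwise.
Hence $\lv\ge1/n$.

If $y_n<\kappa$, let $B$ choose uniformly among the $n+1$ actions $(j,y_j)$.
An action $(i,s,t,r)$ can win only against $j=i-1$, which requires $s\le y_{i-1}$, and against $j=i$, which requires $s+t>y_i$.
Winning both would give $t>\sqrt{r_i}$.
Hence $\lv\le1/(n+1)$, and the two cases differ by at least $1/(n(n+1))$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The lower and upper values of polyhedral games of fixed dimension admit an FPTAS, whether or not the two coincide.
The polynomial in our running time has a high degree, and we have not tried to reduce it.

We do not resolve the case of curved discontinuities, which includes elections with Euclidean preferences.
Proposition~\ref{prop:sqrt} is an obstacle for bit complexity, but it leaves open an approximation scheme on a machine with exact real arithmetic and root extraction.
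It is also open whether Theorem~\ref{thm:types} extends to continuously distributed types that enter the comparisons.

\appendix
\section{Omitted proofs}
\label{app:omitted}

\subsection{Proof of Lemma~\ref{lem:small}}

\begin{proof}
Fix a real solution, and restrict the variables to a closed orthant containing it.
Add a variable $\tau$ with $0\le\tau\le1$, and replace each strict inequality $f>0$ by $f\ge\tau$.
The resulting polyhedron contains no line.
It has a point with $\tau>0$, because the fixed solution has positive slack in each of the finitely many strict inequalities.
The maximum of $\tau$ is therefore positive and is attained at a vertex, which solves the original system.

This vertex is the solution of $N+1$ linearly independent equations whose entries are integers bounded by $G$.
By Cramer's rule, its coordinates are ratios of integer determinants with a common denominator.
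Each determinant has absolute value at most $(N+1)!\,G^{N+1}\le((N+1)G)^{N+1}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:faces}}

\begin{proof}
Let $\phi(N,e)$ be the largest possible number of faces, so that $\phi(0,e)=\phi(N,0)=1$.
Faces are convex, so a new function can split a face only if it is nonconstant and its zero hyperplane meets that face.
The hyperplane meets at most $\phi(N-1,e-1)$ faces, and each is split into at most three.
Hence $\phi(N,e)\le\phi(N-1,e)+2\phi(N-1,e-1)$, and induction gives $\phi(N,e)\le(2N+1)^e$.

To list the faces, add the functions one at a time, and test the three extensions of every sign vector found so far.
Each test is a linear program that maximizes a common margin $\tau\le1$ in the strict inequalities.
The extension defines a face exactly when the program is feasible with a positive optimum, and an optimal solution is then a rational point in the face.
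For fixed $e$, there are polynomially many tests.
\end{proof}

\end{document}
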